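\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\W{\mathcal{W}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Sph{S^{N-1}}
\let\e=\varepsilon
\let\vt=\vartheta
\let\ol=\overline

\title{\bf Half-space velocities and the Freidlin--G\"artner formula for random growth without solidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every monotone probabilistic cellular automaton on $\{0,1\}^{\Z^N}$ with an absorbing empty state has a deterministic half-space velocity in each direction. Gravner and Griffeath obtained such velocities for dynamics in which occupied sites never die, and left the general case open. When the fully occupied state relaxes exponentially fast and some finite set invades it at a linear rate, we show that finite sets spread according to the Freidlin--G\"artner, or Wulff, formula. This covers all supercritical solidifying models perturbed by a small death probability. A symmetric planar example shows that the formula can fail without the invasion hypothesis. The proofs rest on a multiscale version of Rossi's contact argument for reaction-diffusion equations.
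\end{abstract}

\section{Introduction}

This paper is about the random growth model
\begin{equation}\label{model}
\xi_t=\Phi_t(\xi_{t-1}),\qquad
\Phi_t(A):=\big\{x\in\Z^N:\ U(t,x)\leq\pi\big((A-x)\cap V\big)\big\}.
\end{equation}
Here $\xi_t\subset\Z^N$ is the set of sites occupied at time $t$, the neighbourhood $V\subset\Z^N$ is finite, and the $U(t,x)$, $(t,x)\in\Z\times\Z^N$, are independent and uniform on $(0,1)$. The \emph{rule} $\pi$ maps the subsets of $V$ to $[0,1]$ and always satisfies
\begin{equation}\label{rule}
\pi(\emptyset)=0,\qquad \pi(S)\leq\pi(S')\quad\text{if }S\subset S'.
\end{equation}
The class includes oriented site percolation, voter models, random threshold growth, and populations with deaths and cooperative births. The rule \emph{solidifies} if $0\in V$ and $\pi(S)=1$ whenever $0\in S$, so that nothing dies.

We write $\xi^A_t$ for the process started from $A$ at time $0$, subsets of $\R^N$ being identified with their lattice points. Two questions are basic. First, does the process started from the half-space $H_e:=\{x\cdot e\leq0\}$, $e\in\Sph$, advance with a deterministic velocity $c(e)$? Second, does a finite set spread in the direction $\nu$ with the speed
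\begin{equation}\label{FG}
w(\nu)=\min_{e\cdot\nu>0}\frac{c(e)}{e\cdot\nu}\ ?
\end{equation}
Relation \eqref{FG} is called the Wulff construction for growth models, and the Freidlin--G\"artner formula \cite{FG} for reaction-diffusion equations.

For deterministic rules the answers go back to Willson \cite{Wil}. In dimension one the position of the rightmost particle is subadditive, which leads to the edge speeds of Durrett \cite{Dur}. In higher dimension, subadditivity gives limit shapes for finite sets under suitable estimates, see Durrett--Griffeath \cite{DG}, Bezuidenhout--Grimmett \cite{BG} and Bohman--Gravner \cite{BoG}. It does not give the half-space velocities unless the process is additive, because a half-space may do better than the union of its finite parts.

The closest result to ours is due to Gravner and Griffeath \cite[Theorem~1 and Corollary~1.1]{GG}. They answer both questions for symmetric, supercritical, locally regular rules that solidify. They work in the plane and note that their velocity theorem extends to any dimension. Their proof is a martingale estimate for occupation times, in which an unlucky step is repaired by waiting. This is impossible when sites die. In \cite[Section~2]{GG} they single out general monotone dynamics without solidification as ``an intriguing challenge''. To our knowledge the problem has remained open. Other work on non-additive monotone systems concerns survival \cite{BGr}, stability under noise \cite{SST}, or interfaces given by height functions \cite{Rez}.

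Our starting point is the geometric method by which Rossi \cite{Ros} proved \eqref{FG} for general reaction terms (see \cite{GHR,GLL} for recent deterministic results). He brings a test set into contact with the solution. Seen from the contact point, the past of the solution is ordered with respect to a moving half-space, so it can be compared with a planar solution of the same equation. This needs neither additivity nor monotonicity in time.

Used once, and applied to a suitable set of discrepancies, the argument gives the lower bound in \eqref{FG}. A related argument, run forward in time, is found in \cite{Wei,GG}. The main new point is that, used repeatedly, it also yields the \emph{existence} of the planar velocities, which in \cite{Ros} are an input. We define $c^*(e)$ as the least speed above which the front is exponentially unlikely to move. If the front did not attain this speed, space-time would contain slow regions at infinitely many scales. From any occupied point we go back along a chain of contact points, and each time we look back over a scale at which the planar solution is slow, if there is one. The chain is a Lipschitz path. It is therefore almost straight at some scale, and straight paths cannot avoid the slow regions. The total delay contradicts the definition of $c^*(e)$.

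Several ingredients have precedents. Blondel, Hil\'ario and Teixeira \cite{BHT} contradict the definition of an upper speed by means of traps, for one-dimensional random walks. A point-dependent choice of scale is the device of Katznelson and Weiss \cite{KW}. The straightness of Lipschitz paths at most scales is classical, see \cite{Jon}, and its use here parallels the absence of directed paths in fractal percolation \cite{Cha,CPP}.

The three subsections below contain the statements. Section~\ref{sec:vel} proves the existence of the velocities, in a general form that we apply twice. Sections~\ref{sec:sub} and~\ref{sec:super} give the inner and outer bounds on the shape. Sections~\ref{sec:near} and~\ref{sec:ex} treat nearly solidifying rules and the counterexample. Three counting lemmas are proved in the appendix.

Throughout, $B_R(y)$ is the closed Euclidean ball, $B_R:=B_R(0)$, and $r\geq1$ is an integer with $V\subset B_r$. We set $\Phi_{s,t}:=\Phi_t\circ\dots\circ\Phi_{s+1}$. The positive constants $C,\gamma$ may change from line to line.

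\subsection{General rules}

The first question has a positive answer under no assumption other than \eqref{rule}.

\begin{theorem}\label{thm:vel}
For every rule there is a function $c^*$ on $\Sph$, either identically $-\infty$ or Lipschitz with values in $[-r,r]$, such that the following hold for all $e\in\Sph$.
\begin{itemize}
\item[(i)] If $c>c^*(e)$, there are $C,\gamma>0$ such that
$$\P(x\in\xi_t^{H_e})\leq C\exp(-\gamma t)\qquad\text{whenever }x\cdot e\geq ct.$$
\item[(ii)] If $y\in\R^N$ satisfies $y\cdot e<c^*(e)$, then for every $\kappa>0$,
$$\P\big(\xi_t^{H_e}\cap B_{\kappa t}(ty)\neq\emptyset\big)\to1\qquad\text{as }t\to\infty.$$
\end{itemize}
\end{theorem}

Thus $\xi^{H_e}_t/t$ converges locally, in probability, to $\{x\cdot e\leq c^*(e)\}$. The velocities may have either sign, and the model may be critical or have several phases. In this generality we obtain no rate in (ii).

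\subsection{The spreading shape}

Let $\ol\xi_t:=\xi_t^{\Z^N}$. This process plays the role of the steady state $1$ of a reaction-diffusion equation. Its density $\vt_t:=\P(0\in\ol\xi_t)$ decreases to a limit $\vt$. We make a stability hypothesis,
\begin{equation}\label{stab}
\vt>0,\qquad \vt_t-\vt\leq C\exp(-\gamma t),
\end{equation}
and an invasion hypothesis: for some finite set $A$ and some $v>0$,
\begin{equation}\label{inv}
\limsup_{t\to\infty}\P\big(\xi^A_t=\ol\xi_t\ \text{ on }B_{vt}\big)>0.
\end{equation}

\begin{definition}\label{def:reg}
We say that $A$ \emph{invades} on the event that, for each $x\in\Z^N$, the sets $\xi^A_t$ and $\ol\xi_t$ agree at $x$ for all large $t$.

Let $\T(A):=\{x:\pi((A-x)\cap V)>0\}$. A finite set $F$ \emph{fills space} if every ball is contained in some iterate $\T^k(F)$. The rule is \emph{supercritical} if such a set exists. It is \emph{locally regular} if for every $A$ there is $C_0$ with the following property: for any values of the $U$'s and any $x\in\xi_t^A$ with $\dist(x,A)\geq C_0$, the set $\xi^A_s\cap B_{C_0}(x)$ fills space for some $s\leq t$.
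\end{definition}

For solidifying rules the last three notions are those of \cite{GG}. Local regularity holds if every $S\not\ni0$ with $\pi(S)>0$ fills space, and in particular if a single site does.

\begin{theorem}\label{thm:shape}
Assume \eqref{stab}--\eqref{inv}. There is a positive Lipschitz function $c_*\leq c^*$ with the following properties.
\begin{itemize}
\item[(i)] If $c<c_*(e)<c'$, then
$$\sup_{x\cdot e\leq ct}\P(x\in\ol\xi_t\setminus\xi^{H_e}_t)\leq C\exp(-\gamma t),\qquad
\sup_{x\cdot e\geq c't}\P(x\in\xi^{H_e}_t)\to0 .$$
\item[(ii)] Let $\W:=\{x:\ x\cdot e\leq c_*(e)\text{ for all }e\in\Sph\}$, let $A$ be finite and let $\e\in(0,1)$. Almost surely on the event that $A$ invades,
\begin{equation}\label{inner}
\xi^A_t=\ol\xi_t\ \text{ on }(1-\e)t\W\quad\text{for all large }t.
\end{equation}
Moreover,
\begin{equation}\label{outer}
\sup_{x\notin(1+\e)t\W}\P(x\in\xi^A_t)\to0\quad\text{as }t\to\infty.
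\end{equation}
The probability that $B_R$ invades tends to $1$ as $R\to\infty$.
\item[(iii)] If the rule is locally regular, then $c_*=c^*$. In this case, for finite $A$ and almost surely on the event that $\bigcup_t\xi^A_t$ is unbounded, $A$ invades and $\xi^A_t/t\to\W$ in the Hausdorff metric.
\end{itemize}
\end{theorem}

The radial function of $\W$ is given by \eqref{FG} with $c=c_*$.

\begin{remark}
In case (iii), a union bound shows that with probability at least $1-C\exp(-\gamma t)$,
$$\ol\xi_t\cap\{x\cdot e\leq(c^*(e)-\e)t\}\ \subset\ \xi_t^{H_e}\ \subset\ \{x\cdot e\leq(c^*(e)+\e)t\}\qquad\text{within }B_{t^2}.$$
For solidifying rules $\ol\xi_t=\Z^N$, and this is the estimate of \cite[Theorem~1]{GG}.
\end{remark}

\subsection{Scope of the formula}

The hypotheses hold near every supercritical solidifying rule, however slow its growth.

\begin{theorem}\label{thm:near}
Let $\pi_0$ be a supercritical rule which either solidifies or takes values in $\{0,1\}$. There is $\e_0>0$ such that every rule $\pi\geq\pi_0-\e_0$ on the same neighbourhood satisfies \eqref{stab}--\eqref{inv}.
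\end{theorem}

Taking $\pi=\pi_0$ recovers the two results of \cite{GG} quoted above, and gives parts (i)--(ii) of Theorem~\ref{thm:shape} without local regularity. For arbitrary rules, however, the second question has a negative answer.

\begin{theorem}\label{thm:ex}
In dimension $2$ there is a rule, symmetric under $x\mapsto-x$, for which a single site fills space, \eqref{stab} holds and $\min c^*>0$, with the following properties. With positive probability, $\dist(y,\xi^{\{0\}}_t/t)\to0$ for all $y$ in a fixed disc about the origin. Yet for every finite $A$, almost surely,
$$\limsup_{t\to\infty}\ \sup_{x\in\xi^A_t}\frac{x_1}t\ <\ \min_{e_1>0}\frac{c^*(e)}{e_1}.$$
\end{theorem}

In this example a dense phase drives the half-spaces but is eroded in finite clusters. Solidification excludes such behaviour.

\section{Existence of the velocities}\label{sec:vel}

\subsection{The general result}

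We need to allow some dependence in time. An \emph{admissible system} is a family of random maps
$$\Psi_t(A)=\{x:\ (A-x)\cap V\in\psi(t,x)\},\qquad t\in\Z,$$
where $\psi(t,x)$ is an increasing, possibly empty, family of nonempty subsets of $V$, given by a fixed measurable function of $(U(t+s,x+y))_{s\leq0,\,y\in\Z^N}$. We require that for each $k\geq1$ there be a field $\psi^k$ of the same kind, using only $-k<s\leq0$, such that
\begin{equation}\label{approx}
\P\big(\psi(t,x)\neq\psi^k(t,x)\big)\leq C\exp(-\gamma k).
\end{equation}
The maps $\Psi_{s,t}:=\Psi_t\circ\dots\circ\Psi_{s+1}$ preserve inclusion and fix $\emptyset$. Whether $x\in\Psi_{t-\ell,t}(A)$ depends on $A$ only through $A\cap B_{r\ell}(x)$.

Define the \emph{advance} of the planar solution at $(t,x)$ over the time $\ell$ by
$$X_e(t,x,\ell):=\max\Big\{\min_{y\in F}\,(x-y)\cdot e\ :\ F\subset B_{r\ell}(x),\ x\in\Psi_{t-\ell,t}(F)\Big\},$$
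with $\max\emptyset=-\infty$. Thus $X_e(t,x,\ell)\geq s$ if and only if the half-space $\{y\cdot e\leq x\cdot e-s\}$, placed at time $t-\ell$, occupies $x$ at time $t$. The field $X_e$ is stationary in $(t,x)$. We set
$$c_\Psi(e):=\inf\big\{a\in\R:\ \P(X_e(0,0,\ell)\geq a\ell)\text{ decays exponentially in }\ell\big\}.$$
The event $X_e=-\infty$ does not depend on $e$. Outside it, $|X_e|\leq r\ell$ and $|X_e-X_{e'}|\leq r\ell|e-e'|$. Hence $c_\Psi$ is either identically $-\infty$, or $r$-Lipschitz with values in $[-r,r]$. In the second case a finite net of directions gives, for every $\e>0$,
\begin{equation}\label{unif}
\P\big(\exists e\in\Sph:\ X_e(t,x,\ell)\geq(c_\Psi(e)+\e)\ell\big)\leq C\exp(-\gamma\ell).
\end{equation}

The contact argument takes the following form.

\begin{lemma}\label{lem:contact}
If $x\in\Psi_{t-\ell,t}(A)$, there is $y\in A\cap B_{r\ell}(x)$ with $(x-y)\cdot e\leq X_e(t,x,\ell)$. Moreover, for $s\geq0$,
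\begin{equation}\label{shift}
X_e(t+s,x,\ell+s)\leq rs+\max_{x'\in B_{rs}(x)}X_e(t,x',\ell).
\end{equation}
\end{lemma}

\begin{proof}
The set $F:=A\cap B_{r\ell}(x)$ satisfies $x\in\Psi_{t-\ell,t}(F)$, so it is nonempty. Slide a half-space with outer normal $e$ back until its boundary touches $F$. The contact point $y$ minimises $(x-y)\cdot e$ over $F$, which gives the first claim. For the second, if $x\in\Psi_{t-\ell,t+s}(F)$, pick $x'\in\Psi_{t-\ell,t}(F)\cap B_{rs}(x)$ and apply the first claim to $x'$.
\end{proof}

We use two auxiliary lemmas, proved in the appendix. Given a time unit $L$, let $\F_i$ be generated by the $U(t,x)$ with $(i-1)L<t\leq iL$. An event is \emph{$\delta$-rare at level $i$} if, up to a null set, it is contained in $\bigcup_{k\geq1}E_k$, where $E_k$ is determined by $\F_{i-k+1},\dots,\F_i$ and $\P(E_k)\leq\delta^k$.

\begin{lemma}\label{lem:rare}
Let $\delta\leq1/4$ and $\theta\in(0,1]$. Given one $\delta$-rare event at each of $n$ consecutive levels, the probability that at least $\theta n$ of them occur is at most $2^{n+1}(2\delta)^{\theta n}$.
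\end{lemma}

A \emph{path} of duration $T$ is an $r$-Lipschitz map $g:[0,T]\to\R^N$ with $g(T)=0$. An \emph{$L$-cell} is a pair $(i,Q)$ with $i\in\Z$ and $Q=Lz+[0,L)^N$, $z\in\Z^N$. The path \emph{visits} it if $0<iL\leq T$ and $g(iL)\in Q$.

\begin{lemma}\label{lem:cells}
For an admissible system and $\theta\in(0,1)$, there is $\beta(\theta)>0$ such that the following holds for all large $L$. Suppose that each $L$-cell $(i,Q)$ is marked on an event of probability at most $\beta(\theta)$, determined by the $\psi(t,x)$ with $(i-2)L<t\leq iL$ and $\dist(x,Q)\leq4rL$. If $L$ divides $T$, then with probability at least $1-2^{1-T/L}$, every path of duration $T$ visits fewer than $\theta T/L$ marked cells.
\end{lemma}

The next theorem is the core of the paper. It says that the upper speed $c_\Psi$ is attained in every macroscopic ball.

\begin{theorem}\label{thm:key}
For an admissible system, let $e\in\Sph$, $a_0<c_\Psi(e)$ and $\rho_0>0$. Then, uniformly in $t\in\Z$ and $y\in\R^N$,
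$$\P\Big(\max_{x\in B_{\rho_0\ell}(y)}X_e(t,x,\ell)\leq a_0\ell\Big)\to0\qquad\text{as }\ell\to\infty.$$
\end{theorem}

\begin{proof}
Write $c:=c_\Psi(e)\in[-r,r]$ and $X:=X_e$. Suppose that, for some $p>0$ and infinitely many $\ell$, this probability is at least $p$ at some $(t,y)$.

\smallskip
\emph{Step 1: holes.} Fix $a_0<a<b<c$ and put $\rho:=\min(\rho_0,1)/4$. Call $(t,y)\in\Z\times\R^N$ an \emph{$(\ell,\rho')$-hole} if $X(t,x,\ell)\leq a\ell$ for all lattice points $x\in B_{\rho'\ell}(y)$. Let $\Lambda$ be the set of $\ell$ for which every point is an $(\ell,3\rho)$-hole with probability at least $p$. By stationarity and \eqref{shift}, for each fixed $s\geq0$ we have $\ell+s\in\Lambda$ for all large $\ell$ in our sequence. Hence $\Lambda$ contains arbitrarily large multiples of any given integer.

Choose $\sigma\in(0,1)$ so small that
\begin{equation}\label{sigma}
2r\sigma\leq\rho,\qquad a\ell+rs\leq b(\ell+s)\quad\text{for }0\leq s\leq\sigma\ell .
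\end{equation}
Put $\alpha:=p\sigma/16$, and choose $\e\in(0,1)$ with $(2r+1)\e\leq(c-b)\alpha/2$. These constants are fixed before any scale is chosen.

\smallskip
\emph{Step 2: the scales.} Call an $L_0$-cell $(i,Q)$ \emph{fast} if $X(t,x,L_0)>(c+\e)L_0$ for some $(t,x)$ with $(i-1)L_0<t\leq iL_0$ and $\dist(x,Q)\leq rL_0$. By the definition of $c$, this has probability at most $CL_0^{N+1}\exp(-\gamma L_0)$. Fix $L_0$ so large that Lemma~\ref{lem:cells} applies to the fast cells with $\theta=\e$.

Next let $M$ be even, $\ell\in\Lambda$ and $L=M\ell$. Given an $L$-cell $(i,Q)$, consider the affine maps $\lambda:[(i-1)L,iL]\to\R^N$ with $|\lambda'|\leq r$ and $\lambda(iL)\in Q$. Call the cell \emph{clear} if, for one of these maps, fewer than $pM/4$ of the $M$ points
$$(t,\lambda(t)),\qquad t\in\ell\Z\cap((i-1)L,iL],$$
are $(\ell,2\rho)$-holes.

The maps $\lambda$ have a $\rho\ell$-net, in the uniform norm, with at most $CM^{2N}$ elements, where $C=C(r,\rho,N)$. If the cell is clear, some element of the net has fewer than $pM/4$ points that are $(\ell,3\rho)$-holes. For fixed $M$, replacing $\psi$ by $\psi^\ell$ in the relevant region changes nothing, except on an event whose probability tends to $0$ as $\ell\to\infty$. After this replacement, the $M/2$ hole events with $t\in2\ell\Z$ are independent, each with probability at least $3p/4$. By Hoeffding's inequality,
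$$\P\big((i,Q)\text{ is clear}\big)\leq CM^{2N}\exp(-p^2M/16)+o(1)\qquad\text{as }\ell\to\infty\text{ in }\Lambda.$$
Fix $M$ so that the first term is at most $\beta(1/4)/2$. Lemma~\ref{lem:cells} then applies to the clear cells with $\theta=1/4$, for all large $\ell\in\Lambda$.

Finally fix $n\geq(4rM/\rho)^2$, and pick such large scales $\ell_1,\dots,\ell_n\in\Lambda$ with
$$\sigma\ell_1\geq2L_0,\qquad L_{j-1}\text{ divides }\ell_j,\qquad L_j:=M\ell_j\quad(1\leq j\leq n).$$
Let $T$ be a multiple of $L_n$. Outside an event of probability at most $(n+1)2^{1-T/L_n}$, every path of duration $T$ visits fewer than $\e T/L_0$ fast $L_0$-cells and, for each $j$, fewer than $T/(4L_j)$ clear $L_j$-cells. We work outside that event.

\smallskip
\emph{Step 3: every path meets many holes.} We claim that for each path $g$ there is $j$ such that
\begin{equation}\label{many}
\#\big\{t\in\ell_j\Z\cap(0,T]:\ (t,g(t))\text{ is an }(\ell_j,\rho)\text{-hole}\big\}\geq\frac{pT}{8\ell_j}.
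\end{equation}
Let $g_m$ be the piecewise affine interpolation of $g$ at the multiples of $m$. Then $g_m'$ is the orthogonal projection of $g'$, in $L^2(0,T)$, onto the step functions of mesh $m$. Our meshes are nested, so the functions $g'_{\ell_j}-g'_{L_j}$ are orthogonal and their squared norms add up to at most $r^2T$. By the Cauchy--Schwarz inequality, some $j$ satisfies
$$\int_0^T|g'_{\ell_j}-g'_{L_j}|\leq\frac{rT}{\sqrt n}\leq\rho\ell_j\,\frac{T}{4L_j}.$$
So the integral over $[(i-1)L_j,iL_j]$ exceeds $\rho\ell_j$ for at most a quarter of the indices $i$. For at least half of the indices, it is at most $\rho\ell_j$ and the cell visited at time $iL_j$ is not clear.

On such an interval, $g_{L_j}$ is affine and $|g-g_{L_j}|\leq\rho\ell_j$ at the multiples of $\ell_j$. At $pM/4$ or more of these times, $(t,g_{L_j}(t))$ is an $(\ell_j,2\rho)$-hole, and then $(t,g(t))$ is an $(\ell_j,\rho)$-hole. This proves \eqref{many}.

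\smallskip
\emph{Step 4: the chain of contact points.} Let $F$ be any set with $0\in\Psi_{0,T}(F)$, and put $\ell^*:=2\ell_n$. Starting from $(t_0,x_0)=(T,0)$, we construct points $x_k\in\Psi_{0,t_k}(F)$. As long as $t_k>0$, choose a duration $\ell$ as follows.
\begin{itemize}
\item If $t_k\geq\ell^*$ and $X(t_k,x_k,\ell)\leq b\ell$ for some $1\leq\ell\leq\ell^*$, take such an $\ell$. This is a \emph{slow step}.
\item If $t_k\geq\ell^*$ and there is no such $\ell$, take $\ell=L_0$. This is an \emph{ordinary step}.
\item If $t_k<\ell^*$, take $\ell=t_k$. This is the last step.
\end{itemize}
Put $t_{k+1}:=t_k-\ell$, and let $x_{k+1}\in\Psi_{0,t_{k+1}}(F)$ be given by Lemma~\ref{lem:contact}. The chain ends at some $y\in F$, and its affine interpolation is a path $g$. Let $T_{\rm s}$ and $T_{\rm o}$ be the total durations of the slow and the ordinary steps.

Take $j$ as in \eqref{many} and a time $t$ counted there. If $t_k=t+s$ with $0\leq s\leq\sigma\ell_j$, then $B_{rs}(x_k)\subset B_{\rho\ell_j}(g(t))$. By \eqref{shift} and \eqref{sigma},
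$$X(t_k,x_k,\ell_j+s)\leq b(\ell_j+s).$$
Hence, if $I:=[t,t+\sigma\ell_j]$ lies in $[\ell^*,T]$, every step starting in $I$ is slow. Slow steps then cover all of $I$, except for a length at most $L_0\leq\sigma\ell_j/2$. The intervals $I$ are disjoint, and at most $\ell^*/\ell_j+1$ of them fail to lie in $[\ell^*,T]$. Therefore
$$T_{\rm s}\geq\Big(\frac{pT}{8\ell_j}-\frac{\ell^*}{\ell_j}-1\Big)\frac{\sigma\ell_j}2\geq\alpha T-\ell^*.$$

An ordinary step starting in $((i-1)L_0,iL_0]$ has $(x_k-x_{k+1})\cdot e\leq(c+\e)L_0$, unless the cell visited at time $iL_0$ is fast. In that case it exceeds this bound by at most $2rL_0$. At most one ordinary step starts in each such interval. Summing over the chain,
$$(0-y)\cdot e\leq bT_{\rm s}+(c+\e)T_{\rm o}+2r\e T+r\ell^*\leq\Big(c-\frac{(c-b)\alpha}2\Big)T+C,$$
with $C$ independent of $T$ and $F$. As $F$ was arbitrary, the right-hand side bounds $X(T,0,T)$.

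This bound fails with probability exponentially small in $T$. By \eqref{shift}, the restriction that $L_n$ divide $T$ can be removed. This contradicts the definition of $c$.
\end{proof}

\subsection{Application to the leading edge}

\begin{proof}[Proof of Theorem~\ref{thm:vel}]
The system $\Phi$ is admissible, with $\psi^k=\psi$. Set $c^*:=c_\Phi$. We have
\begin{equation}\label{equiv}
x\in\xi^{H_e}_t\quad\Longleftrightarrow\quad X_e(t,x,t)\geq x\cdot e ,
\end{equation}
so (i) holds by the definition of $c_\Phi$. For (ii), decrease $\kappa$ until $a_0:=y\cdot e+\kappa<c^*(e)$. If $\xi^{H_e}_t$ misses $B_{\kappa t}(ty)$, then $X_e(t,x,t)\leq a_0t$ on that ball. By Theorem~\ref{thm:key}, the probability of this tends to $0$.
\end{proof}

\section{Subset of spreading}\label{sec:sub}

\subsection{The process of discrepancies}

Assume \eqref{stab}. The sets $\Phi_{s,t}(\Z^N)$ decrease, as $s\to-\infty$, to a stationary process $\eta_t$ with $\eta_t=\Phi_t(\eta_{t-1})$. It has density $\vt$, it lies in $\ol\xi_t$, and
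\begin{equation}\label{eta}
\P(x\in\ol\xi_t\setminus\eta_t)=\vt_t-\vt\leq C\exp(-\gamma t).
\end{equation}
Occupation events are decreasing in the $U$'s, so Harris' inequality gives $\P(A\subset\eta_t)\geq\vt^{\#A}$ for finite $A$.

From now on let
$$\Psi_t(D):=\Phi_t(\eta_{t-1})\setminus\Phi_t(\eta_{t-1}\setminus D).$$
This map is increasing in $D$, fixes $\emptyset$, and has neighbourhood $V$. Replacing $\eta_{t-1}$ by $\Phi_{t-k,t-1}(\Z^N)$ defines $\psi^k$, and \eqref{eta} gives \eqref{approx}. So $\Psi$ is admissible. By induction on $t$,
\begin{equation}\label{dual}
\Phi_{s,t}(\eta_s\cap A)=\eta_t\setminus\Psi_{s,t}(A^c).
\end{equation}
Since $\Psi_{0,t}(\Z^N)=\eta_t$ has density $\vt>0$ for $t\geq1$, the function $c_\Psi$ is finite. We define
$$c_*(e):=-c_\Psi(-e),$$
and write $Y_e$ for the advance $X_{-e}$ of the system $\Psi$. Thus $Y_e(t,x,\ell)$ is the maximum of $\min_{y\in F}(y-x)\cdot e$ over the sets $F\subset B_{r\ell}(x)$ with $x\in\Psi_{t-\ell,t}(F)$. Estimate \eqref{unif} and Theorem~\ref{thm:key} become
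\begin{gather}
\P\big(\exists e:\ Y_e(t,x,\ell)\geq(\e-c_*(e))\ell\big)\leq C\exp(-\gamma\ell)\qquad\text{for }\e>0,\label{Y1}\\
\P\big(Y_e(t,\cdot,\ell)\leq-c\ell\ \text{ on }B_{\rho\ell}(y)\big)\to0\qquad\text{for }c>c_*(e),\ \rho>0,\label{Y2}
\end{gather}
the limit being as $\ell\to\infty$, uniformly in $(t,y)$.

If $x\in\eta_t\setminus\xi^{H_e}_t$, then $x\in\Psi_{0,t}(H_e^c)$ by \eqref{dual}, so $Y_e(t,x,t)\geq-x\cdot e$. Together with \eqref{eta} and \eqref{Y1}, this proves the first estimate in Theorem~\ref{thm:shape}(i). Since $\vt>0$, comparison with Theorem~\ref{thm:vel}(i) gives $c_*\leq c^*$.

\begin{lemma}\label{lem:pos}
Under \eqref{stab}--\eqref{inv}, $\min c_*\geq v$.
\end{lemma}

\begin{proof}
The event $A\subset\eta_0$ has positive probability and is independent of the event in \eqref{inv}. When both occur, $\Psi_{0,t}(A^c)$ misses $B_{vt}$, by \eqref{dual}. Then, for $x\in B_{vt}$, every $F$ with $x\in\Psi_{0,t}(F)$ meets $A$, whence $Y_e(t,x,t)\leq C-x\cdot e$. For $0<\rho<v$ and large $t$, it follows that $Y_e(t,\cdot,t)\leq-(v-3\rho)t$ on $B_{\rho t}((v-\rho)te)$. The probability of this does not tend to $0$. By \eqref{Y2}, $v-3\rho\leq c_*(e)$.
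\end{proof}

\subsection{The first contact}

In this subsection we assume only \eqref{stab} and $v_*:=\min c_*>0$. Then $\W$ is convex and $B_{v_*}\subset\W\subset B_r$. For $\e\in(0,1/2)$, we round off its corners by setting
$$K_\e:=(1-2\e)\W+B_{\e v_*}\ \subset\ \W .$$

\begin{proposition}\label{pro:sub}
The event
$$\G_R:=\big\{\xi^{B_R}_t=\ol\xi_t\ \text{ on }tK_\e\ \text{ for all }t\geq0\big\}$$
has probability at least $1-C\exp(-\gamma R)$. In particular, \eqref{inv} holds.
\end{proposition}

\begin{proof}
Let $D_t:=\Psi_{0,t}(B_R^c)$. For $t\leq R/(2r)$, the states in $tK_\e$ depend on the initial set only through its trace on $B_R$. For these times the required equality holds and $D_t\cap tK_\e=\emptyset$. By \eqref{eta}, outside an event of probability $C\exp(-\gamma R)$ we have $\eta_t=\ol\xi_t$ on $B_{rt}$ for all $t>R/(2r)$. In view of \eqref{dual}, it remains to bound the probability that $D_t$ ever meets $tK_\e$.

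Let $t>R/(2r)$ be the first time of contact, and let $x\in D_t\cap tK_\e$. Put $\rho:=\e v_*$ and write $x=tz+u$ with $z\in(1-2\e)\W$ and $|u|\leq t\rho$. Let $\ell:=\lfloor\theta t\rfloor$, where $\theta>0$ satisfies
$$\theta(\rho+2r)\leq\rho/2,\qquad 8r^2\theta\leq\rho^2 .$$
We may assume that $R$ is so large that $\ell\geq1$.

The set $F:=D_{t-\ell}\cap B_{r\ell}(x)$ is nonempty and satisfies $x\in\Psi_{t-\ell,t}(F)$. Take $y\in F$ and write $y=(t-\ell)z+u'$. There was no contact at time $t-\ell$, so $|u'|>(t-\ell)\rho$. Also $u'-u=y-x+\ell z$ has norm at most $2r\ell$. Hence $|u|\geq t\rho/2$. The direction $e:=u/|u|$ does not depend on $y$, and
$$-\rho\ell<|u'|-|u|\leq(u'-u)\cdot e+\frac{|u'-u|^2}{2|u|}\leq(u'-u)\cdot e+\frac{\rho\ell}2 .$$
Since $z\cdot e\leq(1-2\e)c_*(e)\leq c_*(e)-2\rho$, we obtain
$$(y-x)\cdot e\geq\big(\rho/2-c_*(e)\big)\ell\qquad\text{for all }y\in F.$$
So $F$ lies in a half-space, and $Y_e(t,x,\ell)\geq(\rho/2-c_*(e))\ell$. Summing \eqref{Y1} over $t>R/(2r)$ and $x\in B_{rt}$ completes the proof.
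\end{proof}

The event $\G_R$ depends only on the $U(t,x)$ with $t>0$. Let $\G_R(s,y)$ be its translate by $(s,y)\in\Z\times\Z^N$. If $B_R(y)\subset\xi^A_s$, then for $t\geq s$,
$$\Phi_{s,t}(B_R(y))\subset\xi^A_t\subset\ol\xi_t\subset\Phi_{s,t}(\Z^N).$$
Therefore, for any initial set $A$,
\begin{equation}\label{restart}
B_R(y)\subset\xi^A_s\ \text{ and }\ \G_R(s,y)\quad\Longrightarrow\quad
\xi^A_t=\ol\xi_t\ \text{ on }y+(t-s)K_\e\ \text{ for }t\geq s.
\end{equation}

\begin{proof}[Proof of \eqref{inner}]
Let $\mathcal B$ be the event that, for every $R$, some $\xi^A_s$ contains a lattice translate of $B_R$. Apply \eqref{restart} and the strong Markov property at the first such time. For fixed $(s,y)$ and $\e<1/3$, the set $y+(t-s)K_\e$ contains $(1-3\e)t\W$ for large $t$. Letting $R\to\infty$, we see that \eqref{inner} holds for all $\e$, almost surely on $\mathcal B$. In particular, $A$ invades almost surely on $\mathcal B$.

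Conversely, $\P(B_R\subset\eta_t)>0$, so by ergodicity $B_R\subset\eta_t$ for infinitely many $t>0$, almost surely. Thus $\mathcal B$ occurs almost surely when $A$ invades. Finally, $B_R$ invades on $\G_R$, which proves the last claim of Theorem~\ref{thm:shape}(ii).
\end{proof}

\section{Superset of spreading}\label{sec:super}

Assume \eqref{stab}--\eqref{inv}. We use Proposition~\ref{pro:sub} with $K_{1/4}\supset B_{v_*/2}$, and fix $R$ such that $\P(\G_R)\geq1/2$. The outer bounds follow from the absence of full balls ahead of $c_*$.

\begin{lemma}\label{lem:seed}
Let $a>c_*(e)$. The probability that $B_R(y)\subset\xi^{H_e}_s$ for some $s\leq t$ and some lattice point $y\in B_{4rt}$ with $y\cdot e\geq at$ tends to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ so small that, with $\rho:=v_*\theta/4$, we have $c:=a-\rho-2r\theta>c_*(e)$. By compactness, it suffices to treat $y\in B_{\rho t}(ty_0)$ for a fixed $y_0\in B_{4r}$ with $y_0\cdot e\geq a$. Let $q_t$ be the probability of the corresponding event, and put $s_0:=\lceil\theta t\rceil$ and $t':=t+s_0$.

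Apply \eqref{restart} at the first time such a ball appears. With probability at least $q_t/2$, the set $\xi^{H_e}_{t'}$ contains $\eta_{t'}\cap B_{\rho t}(ty_0)$. On the other hand, by \eqref{eta}, with probability tending to $1$,
$$\xi^{H_e}_{s_0}\cap B_{6rt}\ \subset\ \eta_{s_0}\cap\{x\cdot e\leq rs_0\}.$$
When both events occur, \eqref{dual} shows that $\Psi_{s_0,t'}(\{x\cdot e>rs_0\})$ misses $B_{\rho t}(ty_0)$. On this ball we then have, for large $t$,
$$Y_e(t',x,t)\leq rs_0-x\cdot e\leq-ct .$$
By \eqref{Y2}, $q_t\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:shape}(i)--(ii)]
Let $c'>c_*(e)$ and $p_t:=\P(X_e(t,0,t)\geq c't)$, where $X_e$ refers to $\Phi$. We claim that $p_t\to0$. We may suppose that $c'\leq r$. Take $c_*(e)<a<a'<c'$ and a lattice point $y$ nearest to $a'te$. By \eqref{equiv}, for large $t$ each site of $B_R(y)$ lies in $\xi^{H_e}_t$ with probability at least $p_t$. By Harris' inequality, the whole ball does so with probability at least $p_t^{\#B_R}$. Lemma~\ref{lem:seed} gives the claim, and (i) follows from \eqref{equiv}.

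By compactness, the boundary of $(1+\e)\W$ is covered by finitely many half-spaces of the form
\begin{equation}\label{cover}
\{x:\ x\cdot e>(1+\e/2)c_*(e)\}.
\end{equation}
As $c_*>0$, they also cover its exterior. If $A$ is finite and $x\in\xi^A_t$, then $X_e(t,x,t)\geq x\cdot e-\max_{y\in A}|y|$. Thus the claim yields \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(iii)]
Let $C_0$ be the constant of local regularity for $H_e$. There is $k_0$ such that every space-filling $F\subset B_{C_0}$ satisfies $\T^k(F)\supset B_R$ for some $k\leq k_0$. Let $R_0:=C_0+rk_0$, and let $\pi_{\min}$ be the least positive value of $\pi$. Call $(s,y)$ \emph{lucky} if $U\leq\pi_{\min}$ on $(s,s+k_0]\times B_{R_0}(y)$. This has a probability $q>0$. If $(s,y)$ is lucky and $\xi_s\cap B_{C_0}(y)$ fills space, then $B_R(y)\subset\xi_{s+k}$ for some $k\leq k_0$.

Suppose that $c_*(e)<a<a'<c^*(e)$. Put $d:=2R_0+2r$, and consider the slabs
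$$\Sigma_j:=\{y\in B_{3rt}\cap\Z^N:\ 0\leq y\cdot e-at-jd\leq r\},\qquad j\geq0,\quad at+jd+r\leq a't .$$
Their number $m_t$ tends to infinity. By Theorem~\ref{thm:vel}(ii), with probability tending to $1$, the set $\xi^{H_e}_t$ has a point in $B_{2rt}\cap\{x\cdot e\geq a't\}$. Such a point is joined to $H_e$ by a line of occupied ancestors with steps of length at most $r$, and this line meets every $\Sigma_j$. By local regularity, for each $j$ there is then a first time $\tau_j\leq t$ at which $\xi^{H_e}_{\tau_j}\cap B_{C_0}(y_j)$ fills space for some $y_j\in\Sigma_j$. We take the first such $y_j$ in a fixed order. On the event that there is no such time, we set $\tau_j:=t$ and take a fixed $y_j\in\Sigma_j$.

The $\tau_j$ are stopping times and the balls $B_{R_0}(y_j)$ are disjoint. So each variable $U$ tested for luck is selected before it is used by the dynamics, and none is tested twice. The events that $(\tau_j,y_j)$ is lucky are therefore independent, and all of them fail with probability $(1-q)^{m_t}\to0$. Hence, with probability tending to $1$, a full ball $B_R(y_j)$ appears by time $t+k_0$. This contradicts Lemma~\ref{lem:seed}, applied at time $t+k_0$ with a slightly smaller $a$. We conclude that $c_*=c^*$.

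Now let $A$ be finite, so that each $\xi^A_t$ is finite. If $\bigcup_t\xi^A_t$ is unbounded, local regularity provides occupied space-filling sets of bounded diameter at arbitrarily late times. For any given radius, each of them produces a full ball within a bounded time, with conditional probability bounded below. By the conditional Borel--Cantelli lemma, the event $\mathcal B$ of Section~\ref{sec:sub} occurs. So $A$ invades and \eqref{inner} holds.

Since $c_*=c^*$, the covering \eqref{cover}, the estimate \eqref{unif} for $\Phi$ and the Borel--Cantelli lemma give $\xi^A_t\subset(1+\e)t\W$ for large $t$. It remains to check that, for large $t$, the set $\eta_t$ meets every ball of radius $\e t$ centred at a lattice point of $B_{rt}$. Let $k:=\lfloor\sqrt t\rfloor$, and choose in the ball of order $\sqrt t$ sites at mutual distances greater than $2rk$. They belong to $\Phi_{t-k,t}(\Z^N)$ independently, each with probability at least $\vt$. By \eqref{eta}, $\eta_t$ misses the ball with probability at most $C\exp(-\gamma\sqrt t)$. This is summable over the centres and the times.
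\end{proof}

\section{Nearly solidifying rules}\label{sec:near}

This section and the next use a form of the Lipschitz percolation argument of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}. Its proof is in the appendix.

Let $J$ be $\Z$ or $\{0\}$. Suppose that each point $(i,j,h)\in\Z\times J\times\Z$ is open or closed, its state being determined by $\F_i$. Call $(i_0,j_0,h_0)$ \emph{free} if there is an integer function $\varphi(i,j)$, defined for $i\leq i_0$ and $j\in J$, such that $\varphi(i_0,j_0)=h_0$, all the points $(i,j,\varphi(i,j))$ are open, and
$$\varphi(i-1,j')-\varphi(i,j)\in\{1,2,3\}\qquad\text{whenever }|j'-j|\leq1 .$$

\begin{lemma}\label{lem:free}
Suppose that, for every $k$, any $k$ distinct points are all closed with probability at most $\delta^k$. Then the event that $(i_0,j_0,h_0)$ is not free is $49\delta$-rare at level $i_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
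Let $Q_z:=Lz+[0,L)^N$ and take the time unit $T:=KL$. Call $(i,z)$ \emph{open} if
$$Q_z\subset\Phi_{(i-1)T,iT}(Q_{z'})\qquad\text{for all }z'\text{ with }|z'-z|_\infty\leq3 .$$
We first show that, for the rule $\pi_0$ and a suitable integer $K$, the probability of this event tends to $1$ as $L\to\infty$. Let $F$ fill space, and take $k$ with $\T^k(F)\supset F+\{-1,0,1\}^N$. For large $L$, the cube $Q_{z'}$ contains some $F+y$, and each site of $Q_z$ lies in some $F+y'$ with $|y'-y|_\infty\leq4L$. If $\pi_0$ takes values in $\{0,1\}$, then $K=4k$ works. If $\pi_0$ solidifies, an occupied translate of $F$ stays occupied, and in each period of length $k$ it occupies its neighbouring translates with probability bounded below. As in \cite[Lemma~2.1]{GG}, the time needed to occupy $F+y'$ is then dominated by $k$ times a sum of $4L$ independent geometric variables. For large $K$, it exceeds $KL$ with probability exponentially small in $L$, and a union bound applies.

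The range of dependence between the states of the pairs $(i,z)$ is bounded in terms of $rK$, uniformly in $L$. So, given $\delta>0$, we can choose first $L$ and then $\e_0$ such that, for every $\pi\geq\pi_0-\e_0$, any $k'$ distinct pairs are all closed with probability at most $\delta^{k'}$. We take $\delta$ with $196(2rK+3)^N\delta\leq1/2$.

Fix $e$, and a signed coordinate vector $f$ with $f\cdot e\leq-1/\sqrt N$. Apply Lemma~\ref{lem:free} with $J=\{0\}$ on each line $z+\Z f$. If $(i,z)$ is free, it is the end of a backward infinite chain of open pairs, and each cube of the chain is contained in $\eta$ at the corresponding time. In particular $Q_z\subset\eta_{iT}$. A pair is free with positive probability, so $\vt>0$.

For $i\geq0$, the cube of the chain at level $0$ is $Q_{z+hf}$ with $h\geq i$. Therefore
\begin{equation}\label{freecube}
(i,z)\text{ free},\ \ y\in Q_z,\ \ y\cdot e\leq\frac{iL}{\sqrt N}-L\sqrt N
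\quad\Longrightarrow\quad y\in\Phi_{0,iT}(\eta_0\cap H_e).
\end{equation}

Consider the lattice trajectories $(x_s)_{0\leq s\leq t}$ with steps of length at most $r$ that end at a given $x$. Say that one is \emph{$n$-obstructed} if, at each of the last $n$ times $iT\leq t$, the pair $(i,z)$ with $x_{iT}\in Q_z$ is not free. By Lemmas~\ref{lem:rare} and~\ref{lem:free}, an $n$-obstructed trajectory exists with probability at most
\begin{equation}\label{obs}
(2rK+3)^{Nn}\,2^{n+1}(98\delta)^n\leq2^{1-n}.
\end{equation}

A discrepancy between two solutions of \eqref{model} requires a discrepancy within distance $r$ at the previous time. So if $x\in\ol\xi_t\setminus\eta_t$, there is a trajectory with $x_s\notin\eta_s$ for all $s$. It is $\lfloor t/T\rfloor$-obstructed, and \eqref{obs} gives \eqref{stab}.

Next let $v:=1/(8K\sqrt N)$, and suppose that $x\in\Psi_{0,t}(H_e^c)$ with $x\cdot e\leq vt$. By \eqref{dual}, there is a trajectory with $x_s\notin\Phi_{0,s}(\eta_0\cap H_e)$ for all $s$. For $iT\in[t-vt/r,t]$ and large $t$,
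$$x_{iT}\cdot e\leq2vt\leq\frac{iL}{\sqrt N}-L\sqrt N .$$
By \eqref{freecube}, the trajectory is $\lfloor vt/(rT)\rfloor$-obstructed, which is exponentially unlikely. When $x\notin\Psi_{0,t}(H_e^c)$, we have $Y_e(t,x,t)\leq-x\cdot e$. Taking $x\cdot e=vt-O(1)$ gives $c_*(e)\geq v$. This holds for every $e$, so Proposition~\ref{pro:sub} yields \eqref{inv}.
\end{proof}

\section{Failure of the formula}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Let $V_0:=\{-1,0,1\}^2$. Define $\pi_1(S):=p$ if $S\cap V_0\neq\emptyset$, and $\pi_1(S):=0$ otherwise. A single site fills space for this rule. By Theorem~\ref{thm:near}, we can fix $p<1$ such that Theorem~\ref{thm:shape} applies to $\pi_1$. Let $v_0>0$ be its least velocity, and put $\mu:=v_0/(v_0+3)$.

For a large integer $m$, let $F_\pm:=\{x\in\Z^2:\ m\leq\pm x_1\leq3m,\ |x_2|\leq3\}$ and $V:=V_0\cup F_+\cup F_-$. Set
$$\pi(S):=\begin{cases}1&\text{if }S\supset F_+\text{ or }S\supset F_-,\\ \pi_1(S)&\text{otherwise.}\end{cases}$$
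This rule is symmetric, and \eqref{stab} holds because $\ol\xi_t=\Z^2$. Since $\pi\geq\pi_1$, a single site fills space, $c^*\geq v_0$, and the assertion about the disc follows from Theorem~\ref{thm:shape} for $\pi_1$.

The first clause of $\pi$ moves every half-space forward by at least $m|e_1|-3$ per step. Hence
$$c^*(e)\geq\mu(m|e_1|-3)+(1-\mu)v_0=\mu m|e_1| .$$
So the speed predicted by \eqref{FG} in the direction $(1,0)$ is at least $\mu m$.

We now bound the true speed. The \emph{segment} $(t,j,h)$ consists of the sites $x$ with $jm\leq x_1<(j+1)m$ and $x_2=h$, at time $t$. Call it \emph{open} if $U(t,x)>p$ at one of its sites, and \emph{full} if it lies in $\xi^A_t$. Segments are closed independently, with probability $p^m$. A site with $U(t,x)>p$ can be occupied only through the first clause. So if $(t,j,h)$ is open and full, with $t\geq1$, then for one choice of sign all the segments $(t-1,j\pm2,h')$ with $|h'-h|\leq3$ are full.

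Apply Lemma~\ref{lem:free}, with time unit $1$ and $J=\Z$, to each parity class of $j$. Call a segment with $h\geq0$ \emph{blocked} if it is not free. For $h<0$, use the same definition with the $h$-axis reversed. Being blocked is $49p^m$-rare. If a full segment at time $t$ is not blocked, we can follow its open surface backward through full segments. This leads to a full segment at time $0$ with $|h|\geq t$. Hence every full segment at a time $t>t_A:=\max_{x\in A}|x_2|$ is blocked.

Each $x\in\xi^A_s$, $s\geq1$, has an occupied predecessor at time $s-1$ of one of two kinds: a site of $x+V_0$, or a site $x\pm(2m,0)$ lying in a full segment. So every point of $\xi^A_t$ is the end of one of at most $\#A\cdot11^t$ trajectories issued from $A$, in which each long move after time $t_A$ starts from a blocked segment. By Lemma~\ref{lem:rare}, the probability that one of these trajectories meets $\mu t/4$ or more blocked segments at the times $0,\dots,t-1$ is at most
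$$\#A\cdot11^t\,2^{t+1}(98p^m)^{\mu t/4}.$$
As $\mu$ does not depend on $m$, this is summable in $t$ for large $m$. Almost surely, therefore,
$$\limsup_{t\to\infty}\ \sup_{x\in\xi^A_t}\frac{x_1}t\leq1+2m\cdot\frac\mu4 .$$
This is less than $\mu m$ once $m>2/\mu$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:rare}]
Let $i_1$ be the highest level whose event occurs, and choose $k_1$ such that its covering event $E_{k_1}$ occurs. Let $i_2\leq i_1-k_1$ be the highest remaining level whose event occurs, and continue in this way. The intervals $(i_j-k_j,i_j]$ are disjoint and contain all the levels whose events occur. So, on the event in the statement, $K:=\sum_jk_j\geq\theta n$. For given $(i_j,k_j)$, the covering events are independent and occur together with probability at most $\delta^K$. There are at most $2^n$ choices of the $i_j$ and, for given $K$, at most $2^K$ choices of the $k_j$. Summing $2^n(2\delta)^K$ over $K\geq\theta n$ gives the bound.
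\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Choose $\delta\leq1/4$ with $2(2r+3)^N(2\delta)^\theta\leq1/2$, and put $\beta(\theta):=\delta^3/2$. Fix a cell, and let $Z$ be the space-time region that determines its mark, so that $\#Z\leq CL^{N+1}$. Let $E_1=E_2=\emptyset$, and let $E_3$ be the marking event computed with $\psi^L$ in place of $\psi$. For $k\geq1$, let $E_{k+3}$ be the event that $\psi^{kL}\neq\psi^{(k+1)L}$ somewhere in $Z$.

Each $E_k$ is determined by $\F_{i-k+1},\dots,\F_i$. By \eqref{approx}, these events cover the marking event up to a null set, and
$$\P(E_3)\leq\beta(\theta)+CL^{N+1}\exp(-\gamma L),\qquad \P(E_{k+3})\leq CL^{N+1}\exp(-\gamma kL).$$
So the marking event is $\delta$-rare for large $L$. The paths of duration $T$ visit at most $(2r+3)^{NT/L}$ different sequences of cells. Apply Lemma~\ref{lem:rare} to each sequence and sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
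We may take $(i_0,j_0,h_0)=(0,0,0)$. Use the height $u:=h+2i$, and consider walks in $\{i\leq0,\ u\geq0\}$ that start anywhere at height $0$. Two kinds of move are allowed from $(i,j,u)$. If this point is closed, the walk may go up to $(i,j,u+1)$. It may always go down to $(i\pm1,j',u-1)$ with $|j'-j|\leq1$, provided it stays in the region.

Let $u(i,j)$ be the supremum of the heights reachable over $(i,j)$. The downward moves give $u(i\pm1,j')\geq u(i,j)-1$. If $u(0,0)=0$, then $u$ is finite everywhere, and the point at height $u(i,j)$ is open by maximality. The function $\varphi(i,j):=u(i,j)-2i$ then shows that the origin is free.

Otherwise, some self-avoiding walk ends over $(0,0)$ at a positive height. Let $E_k$ be the event that such a walk exists with exactly $k\geq1$ upward moves. The walk has fewer than $k$ downward moves, so it stays in the levels $-k<i\leq0$. It is determined by its sequence of moves, for which there are at most $7^{2k}$ choices, and it contains $k$ distinct closed points. Hence $\P(E_k)\leq(49\delta)^k$.
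\end{proof}

\end{document}
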